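\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Fusion rules for the Weyl vertex algebra]{On an elementary proof of the fusion rules for the Weyl vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the fusion rules for the Weyl vertex algebra which were predicted by Ridout and Wood and proved by Adamovi\'c and Pedi\'c. We identify intertwining operators with formal solutions of the differential equations satisfied by $(x_0+zx_1)^\lambda x_0^\mu$. These equations amount to a two-term recursion, and its two characteristic exponents give the two summands in the fusion rule. Existence and uniqueness are obtained together, for all spectral flows and for an arbitrary target module.
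\end{abstract}
\maketitle

\section{Introduction}

The fusion rules of a non-rational vertex algebra can often be predicted by a Verlinde formula. Proving such a prediction usually takes two unrelated arguments: one constructs the expected intertwining operators, and the other excludes all further ones.

A basic example is the Weyl vertex algebra $M$, or $\beta\gamma$ system. Let $\widetilde{U(\lambda)}$ be its relaxed highest weight modules and $\rho_\ell$ the spectral flow (see Section \ref{sec-weyl}). The following rules were predicted by D. Ridout and S. Wood \cite{RW}, and they are the main theorem of D. Adamovi\'c and V. Pedi\'c \cite{AP}.

\begin{theorem}\label{main}
Let $\ell_1,\ell_2\in\Z$ and $\lambda,\mu,\lambda+\mu\in\C\setminus\Z$. In the category of weight $M$--modules,
\begin{align}
\rho_{\ell_1}(M)\times\rho_{\ell_2}(\widetilde{U(\lambda)})&=\rho_{\ell_1+\ell_2}(\widetilde{U(\lambda)}),\label{fus-1}\\
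\rho_{\ell_1}(\widetilde{U(\lambda)})\times\rho_{\ell_2}(\widetilde{U(\mu)})&=\rho_{\ell_1+\ell_2}(\widetilde{U(\lambda+\mu)})+\rho_{\ell_1+\ell_2-1}(\widetilde{U(\lambda+\mu)}).\label{fus-2}
\end{align}
\end{theorem}

In \cite{AP}, rule (\ref{fus-1}) is deduced from H. Li's theory of simple currents \cite{Li97}. The operators in (\ref{fus-2}) come from two embeddings of $M$ in a lattice vertex algebra. The upper bound is obtained by adding free fermions, decomposing over $\widehat{gl(1\vert1)}$, and applying the fusion rules of that superalgebra. Later, R. Allen and S. Wood \cite{AW} determined all tensor products in a category containing these modules (for real parameters), using free field realizations and the Huang--Lepowsky--Zhang theory. A. Ballin and W. Niu \cite{BN} treated a larger category, again through $\widehat{gl(1\vert1)}$.

In this paper we work only with the Weyl algebra. The proof has two steps.
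\begin{itemize}
\item An intertwining operator is determined by its value on one pair of vectors. After a change of generators, the possible values are exactly the formal solutions of the equations satisfied by $(x_0+zx_1)^\lambda x_0^\mu$.
\item These equations form a two-term recursion with exponents $0$ and $\lambda+\mu+1$. Each exponent gives one summand of (\ref{fus-2}).
\end{itemize}
Rule (\ref{fus-1}) is the degenerate case in which the first factor of this function is absent. The argument computes the intertwining operators into \emph{every} $M$--module (Theorem \ref{universal}). It therefore gives the exact multiplicities, and it covers targets with infinite-dimensional weight spaces. Apart from the basic properties of $M$, the only result we quote is the textbook theorem that local fields generate a vertex algebra.

Several ingredients are well known. Letting rational functions act on a tensor product of modules is the standard approach to fusion \cite{KL}, \cite{HL}. It also underlies the Nahm--Gaberdiel--Kausch algorithm, applied to $M$ in \cite{RW}. Our basis of rational functions is the Newton interpolation basis, a variant of the bases in \cite{KN}. The change of generators uses the usual action of infinite matrices by quadratic operators (cf. \cite{KR}), and it takes the place of the $\Delta$--operator of \cite{Li97}. Closest in spirit is the work of X. Li, D. Rajbhandari and D. Ridout \cite{LRR}, who derive selection rules and recursions for three-point functions of primary fields from Ward identities and Knizhnik--Zamolodchikov equations. What we add is a system of equations which is sufficient as well as necessary, so that no separate construction is needed.

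\section{Intertwining operators and generators}

Let $V$ be a conformal vertex algebra with conformal vector $\omega$ and Virasoro modes $L(n)$. No grading is assumed on $V$--modules. For a vector space $N$, put
$$N\{z\}=\prod_{h\in\C/\Z}z^hN((z)).$$
This is a vector space over the field $\K=\C((z))$.

An \emph{intertwining operator} of type $\binom{N}{M_1\ M_2}$ (cf. \cite{FHL}) is a linear map $M_1\otimes M_2\to N\{z\}$, written $w\otimes w'\mapsto I(w,z)w'$, which satisfies $I(L(-1)w,z)=\frac{d}{dz}I(w,z)$ and the Jacobi identity. In components, the latter says that
\begin{equation}\label{jacobi}
\begin{split}
\Res_t\,t^m\big((t-z)^nY(v,t)I(w,z)&-(-z+t)^nI(w,z)Y(v,t)\big)\\
&=\sum_{j\ge0}\binom mj z^{m-j}I(v_{(n+j)}w,z)
\end{split}
\end{equation}
for $v\in V$, $w\in M_1$ and $m,n\in\Z$. Binomials are expanded in non-negative powers of the second summand. These operators form a vector space $\mathcal I\binom{N}{M_1\ M_2}$. For pairwise non-isomorphic irreducible modules $N_i$, the fusion rule $M_1\times M_2=\sum_iN_i$ means that this space has dimension one for $N=N_i$, and is zero for all other irreducible $N$ in the category.

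We shall quote the following theorem of H. Li \cite[Theorem 5.5.18]{LL}. \emph{Let $E$ be a vector space. A set of mutually local fields in $\Hom(E,E((z)))$, together with the identity, generates a vertex algebra $\mathcal V$ under the products}
$$A(z)_{(n)}B(z)=\Res_t\big((t-z)^nA(t)B(z)-(-z+t)^nB(z)A(t)\big)\qquad(n\in\Z),$$
\emph{and $E$ is a $\mathcal V$--module with $Y_E(A,z)=A(z)$.} It has a standard consequence.

\begin{proposition}\label{generators}
Let $S$ generate $V$, and let $I:M_1\otimes M_2\to N\{z\}$ be a linear map satisfying (\ref{jacobi}) for $v\in S$. Then $I$ is an intertwining operator if and only if, for all $w\in M_1$ and $w'\in M_2$,
\begin{equation}\label{homog}
\Big(z\frac d{dz}-L(0)\Big)I(w,z)w'=-I(L(0)w,z)w'-I(w,z)L(0)w'.
\end{equation}
\end{proposition}

\begin{proof}
We first show that (\ref{jacobi}) holds for all $v$. It can be checked separately on each coset of exponents, and it is unaffected by multiplying $I$ by a power of $z$. So we may assume that $I$ has values in $N((z))$.

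Regard $I(w,z)$ as a field on $E=M_2\oplus N$ which vanishes on $N$. The product of two such fields is zero. For $v\in S$, identity (\ref{jacobi}) with $n\gg0$ shows that $Y_E(v,z)$ and $I(w,z)$ are local, and with $m=0$ it gives
$$Y_E(v,z)_{(n)}I(w,z)=I(v_{(n)}w,z).$$
Hence these fields generate a vertex algebra $\mathcal V$ acting on $E$. The homomorphism $v\mapsto Y_E(v,z)$ makes $\mathcal V$ a $V$--module. The map $w\mapsto I(w,z)$ from $M_1$ to $\mathcal V$ commutes with the modes of the generators, so it is a $V$--module homomorphism. Now (\ref{jacobi}) for any $v$ is the Jacobi identity of the $\mathcal V$--module $E$ for the pair $Y_E(v,z)$, $I(w,z)$.

Taking $v=\omega$, $m=1$, $n=0$ gives $[L(0),I(w,z)]=zI(L(-1)w,z)+I(L(0)w,z)$. So the $L(-1)$--derivative property is equivalent to (\ref{homog}).
\end{proof}

\section{The Weyl vertex algebra and its modules}\label{sec-weyl}

\subsection{Definitions}
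We follow the conventions of \cite{AP}. The Weyl algebra $\widehat\A$ has generators $a(n),a^*(n)$, $n\in\Z$, whose only non-zero commutators are $[a(n),a^*(-n)]=1$. The vertex algebra $M$ is generated by two vectors $a,a^*$, with fields
$$a(t)=\sum_{n\in\Z}a(n)t^{-n-1},\qquad a^*(t)=\sum_{n\in\Z}a^*(n+1)t^{-n-1}.$$
Its modules are the restricted $\widehat\A$--modules, that is, those in which each vector is killed by $a(n)$ and $a^*(n)$ for $n\gg0$. The conformal vector is $\omega=a(-1)a^*(-1)\mathbf 1$, so that
\begin{equation}\label{L0}
L(0)=\sum_{n\ge1}n\big(a^*(-n)a(n)-a(-n)a^*(n)\big),
\end{equation}
and $[L(0),a(n)]=-na(n)$, $[L(0),a^*(n)]=-na^*(n)$. A \emph{weight module} is one on which $L(0)$ and the zero mode of $a(-1)a^*(0)\mathbf 1$ are semisimple.

The module $\rho_\ell(N)$ is the space $N$, with $a(n)$ acting as $a(n+\ell)$ and $a^*(n)$ acting as $a^*(n-\ell)$. For $\lambda\notin\Z$, let $a(0)=d/dx$ and $a^*(0)=x$ act on $U(\lambda)=x^\lambda\C[x,x^{-1}]$, and let the positive modes act by zero. The induced module is
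$$\widetilde{U(\lambda)}=\C[a(-n),a^*(-n)\mid n\ge1]\otimes U(\lambda).$$
It depends only on $\lambda$ modulo $\Z$. We consider the weight modules
$$W_{\ell,\lambda}=\rho_\ell(\widetilde{U(\lambda)})\quad(\lambda\notin\Z),\qquad W_{\ell,0}=\rho_\ell(M).$$
They are generated by the vectors $v_{\ell,\lambda}=x^\lambda$ and $v_{\ell,0}=\mathbf 1$. Given $\ell$, we relabel the modes as
\begin{equation}\label{xd}
x_m=a^*(\ell-m),\qquad \partial_m=a(m-\ell),\qquad\text{so that }[\partial_m,x_n]=\delta_{m,n}.
\end{equation}
Then $v=v_{\ell,\lambda}$ satisfies
\begin{equation}\label{rel-W}
\partial_mv=x_{-m}v=0\quad(m\ge1),\qquad
\begin{cases}x_0\partial_0v=\lambda v&\text{if }\lambda\notin\Z,\\ \partial_0v=0&\text{if }\lambda=0.\end{cases}
\end{equation}

For an $M$--module $N$, define
$$\Omega_\ell(N)=\{w\in N\mid \partial_mw=0\ (m\ge2),\ \ x_mw=0\ (m\le-1)\}.$$
This space is stable under $x_0,\partial_0,x_1,\partial_1$. Formula (\ref{L0}) reads $L(0)=\sum_{m>\ell}(m-\ell)x_m\partial_m+\sum_{m<\ell}(m-\ell)\partial_mx_m$. Move $\partial_m$ to the right for $m\ge0$, and $x_m$ to the right for $m<0$. This affects finitely many terms and produces the constant $c_\ell=-\ell(\ell+1)/2$. Therefore
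\begin{equation}\label{L0-Omega}
L(0)=x_1\partial_1-\ell(x_0\partial_0+x_1\partial_1)+c_\ell\qquad\text{on }\Omega_\ell(N).
\end{equation}
In particular, $L(0)v_{\ell,\lambda}=(c_\ell-\ell\lambda)v_{\ell,\lambda}$.

\subsection{Cyclic modules}
We shall use the next lemma over both $\C$ and $\K$.

\begin{lemma}\label{cyclic}
Consider the Weyl algebra on pairs $(x_m,\partial_m)$, $m\in\Z$, over a field of characteristic zero. Let $Q$ be a module generated by a vector $v\ne0$ which satisfies, for each $m$, one of the relations
$$\partial_mv=0,\qquad x_mv=0,\qquad x_m\partial_mv=\lambda_mv\ \text{ with }\lambda_m\notin\Z.$$
Then these are defining relations of $Q$. Moreover, $Q$ is irreducible and its endomorphisms are scalars.
\end{lemma}

\begin{proof}
Let $Q'$ be the module defined by these relations. In it, $v$ is an eigenvector of every $x_m\partial_m$. Hence $Q'$ is spanned by the monomials $\prod_m\xi_m^{n_m}v$, where $\xi_m\in\{x_m,\partial_m\}$ is not required to kill $v$. These are joint eigenvectors of the $x_m\partial_m$ with distinct joint eigenvalues. So an endomorphism preserves the line through $v$, and a non-zero submodule contains a monomial. The identities
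$$\partial^nx^n=(x\partial+1)\cdots(x\partial+n),\qquad x^n\partial^n=x\partial(x\partial-1)\cdots(x\partial-n+1)$$
show that each monomial can be sent back to a non-zero multiple of $v$. Thus $Q'$ is irreducible, and the surjection $Q'\to Q$ is an isomorphism.
\end{proof}

\begin{corollary}\label{hom}
The module $W_{\ell,\lambda}$ is irreducible and has only scalar endomorphisms. For every $M$--module $N$, the space $\Hom_M(W_{\ell,\lambda},N)$ is identified with the space of vectors in $N$ satisfying (\ref{rel-W}).
\end{corollary}

\section{The two-point Weyl algebra and intertwining operators}

Fix $\ell_1,\ell_2\in\Z$, a number $\mu\notin\Z$, and a number $\lambda$ which is either $0$ or not an integer. Let $N$ be any $M$--module, and put
$$M_1=W_{\ell_1,\lambda},\qquad M_2=W_{\ell_2,\mu},\qquad \ell=\ell_1+\ell_2,\qquad\nu=\lambda+\mu.$$
Denote the generators of $M_1,M_2$ by $v_1,v_2$, and their $L(0)$--eigenvalues by $h_1,h_2$. From now on, (\ref{xd}) refers to this $\ell$.

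\subsection{The algebra $\A_R$ and two of its modules}
Let $R=\K[t,t^{-1},(t-z)^{-1}]$. For $f\in R$, let $\Res f$ be the sum of the residues of $f\,dt$ at $t=z$ and $t=0$. It equals the coefficient of $t^{-1}$ in the expansion of $f$ at infinity. Let $\A_R$ be the $\K$--algebra generated by elements $a[f]$ and $a^*[f]$, linear in $f\in R$, with
$$[a[f],a^*[g]]=\Res fg,\qquad [a[f],a[g]]=[a^*[f],a^*[g]]=0.$$
Write the Laurent expansions of $f$ at $z$, $0$ and $\infty$ as $\sum b_n(t-z)^n$, $\sum b'_nt^n$ and $\sum b''_nt^n$. We set
\begin{align*}
a[f]&=\sum_n b_n\,a(n)\otimes1+\sum_n b'_n\,1\otimes a(n)&&\text{on }P=\K\otimes M_1\otimes M_2,\\
a[f]&=\sum_n b''_n\,a(n)&&\text{on }N\{z\},
\end{align*}
and define $a^*[f]$ in the same way, with $a^*(n+1)$ in place of $a(n)$. The sums in the first line are finite on each vector, and the sum in the second converges $z$--adically. By the two descriptions of $\Res$, both $P$ and $N\{z\}$ are $\A_R$--modules.

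Now take $f=t^m(t-z)^n$. Identity (\ref{jacobi}) for $v=a$ and $v=a^*$ says precisely that the $\K$--linear extension $I:P\to N\{z\}$ commutes with $a[f]$ and $a^*[f]$. Since these functions span $R$, it says that $I$ is an $\A_R$--homomorphism.

\subsection{Generators and relations}
For $m\in\Z$, define
$$f_m=t^{\lceil m/2\rceil-\ell_2}(t-z)^{\lfloor m/2\rfloor-\ell_1},\qquad p_m=a[f_m],\qquad q_m=a^*[1/f_{m+1}].$$
For $m\ge n$, the quotient $f_m/f_n$ is a monic polynomial of degree $m-n$. Hence $\{f_m\}_{m\ge n}$ is a basis of $f_n\K[t]$, and $\{1/f_m\}_{m\le n}$ is a basis of $f_n^{-1}\K[t]$. It follows that $\{f_m\}_{m\in\Z}$ and $\{1/f_m\}_{m\in\Z}$ are bases of $R$. Expanding at infinity gives $\Res f_m/f_{n+1}=\delta_{m,n}$. So $\A_R$ is the Weyl algebra over $\K$ on the pairs $(q_m,p_m)$, with $[p_m,q_n]=\delta_{m,n}$.

\begin{lemma}\label{presentation}
The $\A_R$--module $P$ is generated by $u=v_1\otimes v_2$, with defining relations
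\begin{gather}
p_mu=0\quad(m\ge2),\qquad q_mu=0\quad(m\le-1),\label{R1}\\
q_0(p_0-z^{-1}p_1)u=\mu u,\qquad (q_0+zq_1)z^{-1}p_1u=\lambda u,\label{R2}
\end{gather}
together with $p_1u=0$ if $\lambda=0$.
\end{lemma}

\begin{proof}
Let $w\in P$ and $n\in\Z$. By the Chinese remainder theorem, some $f\in R$ agrees to high order with $(t-z)^n$ at $t=z$ and with $0$ at $t=0$. Then $a[f]w=(a(n)\otimes1)w$ and $a^*[f]w=(a^*(n+1)\otimes1)w$. The modes on the second factor are obtained in the same way. Hence $u$ generates $P$.

Let $U_i\subset M_i$ be the subspace killed by $a(n-\ell_i)$ and $a^*(n+\ell_i)$ for all $n\ge1$. It contains $v_i$ and is stable under $a(-\ell_i)$ and $a^*(\ell_i)$. On $U_1\otimes U_2$, the orders of $f_m$ at $z$ and $0$ give (\ref{R1}), and the leading Laurent coefficients give
\begin{alignat*}{2}
z^{-1}p_1&=a[z^{-1}t^{1-\ell_2}(t-z)^{-\ell_1}]&&=z^{-\ell_2}\,a(-\ell_1)\otimes1,\\
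q_0+zq_1&=a^*[t^{\ell_2}(t-z)^{\ell_1-1}]&&=z^{\ell_2}\,a^*(\ell_1)\otimes1,\\
p_0-z^{-1}p_1&=a[-z^{-1}t^{-\ell_2}(t-z)^{1-\ell_1}]&&=(-z)^{-\ell_1}\,1\otimes a(-\ell_2),\\
q_0&=a^*[t^{\ell_2-1}(t-z)^{\ell_1}]&&=(-z)^{\ell_1}\,1\otimes a^*(\ell_2).
\end{alignat*}
So the other relations follow from (\ref{rel-W}). The pairs $(q_0,\,p_0-z^{-1}p_1)$, $(q_0+zq_1,\,z^{-1}p_1)$ and $(q_m,p_m)$, $m\ne0,1$, are again canonical generators of $\A_R$. Lemma \ref{cyclic}, applied to them, shows that the relations are defining.
\end{proof}

Define $\Theta=z\frac d{dz}-L(0)$ on $N\{z\}$, and $\Theta=z\frac d{dz}-L(0)\otimes1-1\otimes L(0)$ on $P$. Since $f_m$ is homogeneous of degree $m-\ell$ in $(t,z)$, on both modules we have
\begin{equation}\label{theta}
[\Theta,p_m]=(m-\ell)p_m,\qquad[\Theta,q_m]=(\ell-m)q_m.
\end{equation}

\begin{proposition}\label{one-series}
The map $I\mapsto I(v_1,z)v_2$ is an isomorphism from $\mathcal I\binom{N}{M_1\ M_2}$ onto the space of series $\phi\in N\{z\}$ which satisfy the relations of Lemma \ref{presentation} and $\Theta\phi=-(h_1+h_2)\phi$.
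\end{proposition}

\begin{proof}
By Proposition \ref{generators}, intertwining operators are the $\A_R$--homomorphisms $I:P\to N\{z\}$ with $\Theta I=I\Theta$. By Lemma \ref{presentation}, the $\A_R$--homomorphisms correspond to the series $\phi=I(u)$ satisfying the relations. For any such $I$, the map $\Theta I-I\Theta$ is $\K$--linear, and it is an $\A_R$--homomorphism by (\ref{theta}). So it vanishes if and only if it kills $u$. Finally, $\Theta u=-(h_1+h_2)u$.
\end{proof}

\subsection{A change of generators}
On $N\{z\}$, the operators $p_m$ and $q_m$ reduce to $\partial_m$ and $x_m$ at $z=0$. The higher terms can be removed by conjugation.

\begin{lemma}\label{gauge}
There is a $\K$--linear automorphism $G$ of $N\{z\}$ which commutes with $\Theta$ and satisfies $Gp_m=\partial_mG$ and $Gq_m=x_mG$ for all $m$.
\end{lemma}

\begin{proof}
Expanding $f_m=t^{m-\ell}(1-z/t)^{\lfloor m/2\rfloor-\ell_1}$ and $1/f_{n+1}$ at infinity gives
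$$p_m=\sum_{n\le m}C_{mn}\partial_n,\qquad q_n=\sum_{m\ge n}x_mC'_{mn},$$
where $C$ and $C'$ are lower unitriangular matrices with $(m,n)$ entries in $\C z^{m-n}$. The relations $[p_m,q_n]=\delta_{m,n}$ say that $C'=C^{-1}$. The matrix $B=\log C$ is strictly lower triangular, with $B_{mn}\in\C z^{m-n}$. Put
$$T=\sum_{m>n}B_{mn}\,x_m\partial_n.$$
The two factors in each term commute, and $N$ is restricted. So the coefficient of each power of $z$ is a finite sum on each vector of $N$. Thus $T\in z\End(N)[[z]]$, and $G=e^T$ is an automorphism of $N\{z\}$. Every term of $T$ commutes with $\Theta$. From
$$[\partial_m,T]=\sum_nB_{mn}\partial_n,\qquad [x_n,T]=-\sum_mx_mB_{mn}$$
and $e^B=C$, we get $G^{-1}\partial_mG=p_m$ and $G^{-1}x_nG=q_n$.
\end{proof}

\section{The recursion and the fusion rules}

We keep the notation of the previous section.

\begin{theorem}\label{universal}
For every $M$--module $N$ we have:
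\begin{itemize}
\item[(1)] If $\lambda=0$, then $\mathcal I\binom{N}{M_1\ M_2}\cong\Hom_M(W_{\ell,\mu},N)$.
\item[(2)] If $\lambda,\nu\notin\Z$, then $\mathcal I\binom{N}{M_1\ M_2}\cong\Hom_M(W_{\ell,\nu},N)\oplus\Hom_M(W_{\ell-1,\nu},N)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\kappa=c_\ell-\ell\nu-h_1-h_2$, and substitute $\psi=z^{-\kappa}G\phi$ in Proposition \ref{one-series}. By Lemma \ref{gauge}, this replaces $q_m,p_m$ by $x_m,\partial_m$. Relations (\ref{R1}) now say that the coefficients of $\psi$ lie in $\Omega=\Omega_\ell(N)$. Replace the first relation in (\ref{R2}) by the sum of the two, and rewrite the condition on $\Theta\phi$ using (\ref{L0-Omega}). We find that $\mathcal I\binom{N}{M_1\ M_2}$ is isomorphic to the space of $\psi\in\Omega\{z\}$ such that
\begin{equation}\label{system}
(x_0\partial_0+x_1\partial_1)\psi=\nu\psi,\qquad z\frac{d\psi}{dz}=x_1\partial_1\psi,\qquad x_0\partial_1\psi=z(\lambda-x_1\partial_1)\psi,
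\end{equation}
with the extra condition $\partial_1\psi=0$ if $\lambda=0$.

(1) In this case the conditions say that $\psi$ is a constant vector in $\Omega$ with $\partial_1\psi=0$ and $x_0\partial_0\psi=\mu\psi$. By Corollary \ref{hom}, such vectors form $\Hom_M(W_{\ell,\mu},N)$.

(2) Write $\psi=\sum_h\psi_hz^h$, and set $e=x_0\partial_1$, $f=x_1\partial_0$. The first two equations in (\ref{system}) say that $\psi_h$ belongs to
$$\Omega[h]=\{w\in\Omega\mid x_1\partial_1w=hw,\ \ x_0\partial_0w=(\nu-h)w\},$$
and the third is the recursion
\begin{equation}\label{recursion}
e\,\psi_h=(\lambda+1-h)\,\psi_{h-1}.
\end{equation}
Consider the maps $e:\Omega[h]\to\Omega[h-1]$ and $f:\Omega[h-1]\to\Omega[h]$. Their composites
$$fe=(x_0\partial_0+1)x_1\partial_1,\qquad ef=x_0\partial_0(x_1\partial_1+1)$$
are both equal to the scalar $h(\nu+1-h)$. So for $h\ne0,\nu+1$ the map $e$ is bijective, and (\ref{recursion}) has exactly one solution $\psi_h$ for each $\psi_{h-1}$.

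The series $\psi$ is truncated from below in each coset of $\Z$, and the exceptional exponents $0$ and $\nu+1$ lie in different cosets. Hence $\psi_h=0$ unless $h\in\Z_{\ge0}$ or $h\in\nu+1+\Z_{\ge0}$. The coefficients $\psi_0$ and $\psi_{\nu+1}$ are subject only to $e\psi_0=e\psi_{\nu+1}=0$, and they determine all the others. Therefore
$$\mathcal I\binom{N}{M_1\ M_2}\cong\ker e|_{\Omega[0]}\ \oplus\ \ker e|_{\Omega[\nu+1]}.$$

On $\Omega[0]$ we have $\partial_0e=(\nu+1)\partial_1$, and on $\Omega[\nu+1]$ we have $x_1e=(\nu+1)x_0$. Since $\nu+1\ne0$, this gives
\begin{align*}
\ker e|_{\Omega[0]}&=\{w\in\Omega\mid\partial_1w=0,\ \ x_0\partial_0w=\nu w\},\\
\ker e|_{\Omega[\nu+1]}&=\{w\in\Omega\mid x_0w=0,\ \ x_1\partial_1w=(\nu+1)w\}.
\end{align*}
The first line gives the relations (\ref{rel-W}) for $W_{\ell,\nu}$. Replacing $\ell$ by $\ell-1$ in (\ref{xd}) turns $(x_m,\partial_m)$ into $(x_{m+1},\partial_{m+1})$, so the second line gives those for $W_{\ell-1,\nu+1}=W_{\ell-1,\nu}$. Corollary \ref{hom} completes the proof.
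\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be irreducible. By Corollary \ref{hom}, each Hom space in Theorem \ref{universal} has dimension one if $N$ is isomorphic to its source, and is zero otherwise. Thus part (1), with $\mu$ renamed $\lambda$, gives (\ref{fus-1}). The modules $W_{\ell,\nu}$ and $W_{\ell-1,\nu}$ are not isomorphic, because $a^*(\ell)$ is injective on the first and kills the generator of the second. Thus part (2) gives (\ref{fus-2}).
\end{proof}

\begin{remark}
The recursion can be solved in terms of Kummer's series:
$$\psi={}_1F_1(-\lambda;-\nu;zf)\,\psi_0+z^{\nu+1}\,{}_1F_1(\mu+1;\nu+2;zf)\,\psi_{\nu+1}.$$
The two intertwining operators in (\ref{fus-2}) are therefore given explicitly by $I(v_1,z)v_2=z^\kappa G^{-1}\psi$, where $\kappa=-\ell_1\ell_2-\ell_1\mu-\ell_2\lambda$. The hypothesis $\lambda+\mu\notin\Z$ is the non-resonance condition of the Frobenius method. The resonant case lies outside Theorem \ref{main}, and it is the one in which logarithmic modules appear \cite{RW}, \cite{AW}.
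\end{remark}

\end{document}
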